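\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zk}{\mathcal{Z}_{K}}
\newcommand{\gmac}[1]{(D^{k},S^{k-1})^{#1}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title[Moment-angle manifolds and connected sums]{Moment-angle manifolds that are connected sums of products of two spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 55P15; Secondary 55Q15, 57R65}
\keywords{moment-angle manifold, connected sum, neighbourly triangulation, Whitehead product, surgery}

\begin{abstract}
We show that a moment-angle manifold other than a sphere is homeomorphic to a connected sum of products of two spheres if and only if deleting some vertex leaves a moment-angle complex with the homotopy type of a wedge of spheres. In that case every torus-invariant smooth structure is diffeomorphic to the connected sum. The criterion is met by all neighbourly triangulations of odd dimensional spheres. It is met by a neighbourly triangulation of $S^{2n}$, $n\geq 2$, exactly when the manifold has torsion-free homology, and by a triangulation of $S^{3}$ exactly when its graph is chordal. The same results hold for generalized moment-angle manifolds.
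\end{abstract}

\maketitle

\section{Introduction}

The moment-angle complex $\zk$ turns the combinatorics of a simplicial complex $K$ into topology. When $K$ triangulates a sphere the result is a closed manifold. These manifolds can have arbitrary torsion and nontrivial Massey products, yet many of those that have been identified are connected sums of products of two spheres. In this paper we give a necessary and sufficient condition for this to happen, and show that it is the same whether the identification is asked for up to homotopy equivalence or up to homeomorphism.

We begin with some definitions. Let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$. For a pair of spaces $(X,A)$, the \emph{polyhedral product} is
\[(X,A)^{K}=\big\{(x_{1},\ldots,x_{m})\in X^{m}\mid \{i\mid x_{i}\notin A\}\in K\big\}.\]
A different pair may also be used in each coordinate. Then $\zk=(D^{2},S^{1})^{K}$, and the spaces $\gmac{K}$ with $k\geq 2$ are the \emph{generalized moment-angle complexes}. The complex $K$ is a \emph{generalized homology $d$-sphere} if the link of each face $\sigma$, including $\sigma=\emptyset$, has the integral homology of $S^{d-|\sigma|}$. Every triangulation of $S^{d}$ is one. By Cai~\cite{C}, these are exactly the complexes for which $\gmac{K}$ is a closed topological manifold, and its dimension is $(k-1)m+d+1$. Write $K_{I}$ for the full subcomplex on $I\subseteq[m]$ and $K\backslash i$ for $K_{[m]-\{i\}}$. A complex is \emph{$\ell$-neighbourly} if all sets of at most $\ell+1$ vertices are faces. A generalized homology $d$-sphere is \emph{neighbourly} if it is $\lfloor (d-1)/2\rfloor$-neighbourly.

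The first connected sum decompositions concerned boundaries of polytopes. Stacked polytopes were treated in~\cite{M,BM,GLdM,CFW}. Gitler and L\'{o}pez de Medrano~\cite[Theorems 1.3 and 1.4]{GLdM} treated neighbourly polytopal spheres of odd dimension, and those of even dimension at least $4$ when there is no torsion. Beyond polytopes, Amelotte and Briggs~\cite{AB} obtained rational homotopy equivalences for a large algebraically defined class. Membrillo Solis and Theriault~\cite{MT} obtained an integral homotopy equivalence for every neighbourly triangulation of $S^{2n+1}$. They left open whether it can be improved to a homeomorphism, and what happens for $S^{2n}$. Kovyrshina and Panov~\cite{KP2} then produced a diffeomorphism when the odd dimensional neighbourly sphere is starshaped, and also for starshaped $3$-spheres whose graph is chordal and has a vertex adjacent to all others. Most recently, Choi and Jang~\cite{CJ} showed that all the manifolds $\gmac{K}$ have stably parallelizable smooth structures, although torus-invariant ones need not exist.

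Our main result has no convexity or neighbourliness hypothesis.

\begin{theorem}
\label{main}
Let $K$ be a generalized homology $d$-sphere on $[m]$ that is not the boundary of a simplex, and let $k\geq 2$. Put $Z=\gmac{K}$ and $N=(k-1)m+d+1$. The following are equivalent:
\begin{itemize}
\item[(a)] $Z$ is homeomorphic to a connected sum of products of two spheres;
\item[(b)] $Z$ is homotopy equivalent to a connected sum of products of two spheres;
\item[(c)] the complement of a point in $Z$ is homotopy equivalent to a wedge of spheres;
\item[(d)] $\gmac{K\backslash i}$ is homotopy equivalent to a wedge of spheres for every $i\in[m]$;
\item[(e)] $\gmac{K\backslash i}$ is homotopy equivalent to a wedge of spheres for some $i\in[m]$.
\end{itemize}
If the wedge in \emph{(e)} is $\bigvee_{j}S^{p_{j}}$ then the connected sum is $\#_{j}(S^{p_{j}}\times S^{N-p_{j}})$, and $Z$ with any standard smooth structure is diffeomorphic to it.
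\end{theorem}

Standard smooth structures are defined in Section~\ref{sec:framing}. They include the intersections of quadrics associated to polytopes and, for $k=2$, every smooth structure on $\zk$ for which the torus action is smooth.

By~\cite[Theorem B]{AB}, condition (c) holds for $\zk$ when the Stanley--Reisner ideal of $K$ is almost quasi-Koszul over every field. So the rational equivalences of that paper become homeomorphisms. We give two further applications. The first addresses both questions left open in~\cite{MT}.

\begin{theorem}
\label{mainnbr}
Let $K$ be a neighbourly generalized homology $d$-sphere on $[m]$ that is not the boundary of a simplex. Let $k\geq 2$ and $Z=\gmac{K}$.
\begin{itemize}
\item[(a)] If $d$ is odd then $Z$ is homeomorphic to a connected sum of products of two spheres.
\item[(b)] If $d\geq 4$ is even then the complement of a point in $Z$ is homotopy equivalent to
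\[\bigvee_{I\notin K,\,I\neq[m]}\Sigma^{1+(k-1)|I|}|K_{I}|,\]
and $Z$ is homeomorphic to a connected sum of products of two spheres if and only if $H_{\ast}(Z)$ is torsion-free.
\end{itemize}
\end{theorem}

Torsion does occur in case (b), as Example~\ref{torsion} shows. When it does, Theorem~\ref{topcell} still determines the homotopy type of $Z$. The case $d=2$ has to be excluded, since the boundary of the octahedron gives a product of three spheres.

The second application is a complete combinatorial answer in dimension $3$. A graph is \emph{chordal} if it has no induced cycle of length at least $4$.

\begin{theorem}
\label{main3}
Let $K$ be a generalized homology $3$-sphere that is not the boundary of a simplex, and let $k\geq 2$. Then $\gmac{K}$ is homeomorphic to a connected sum of products of two spheres if and only if the $1$-skeleton of $K$ is chordal.
\end{theorem}

For triangulations of $S^{3}$ and $k=2$, the corresponding statement about cohomology rings is due to Kovyrshina and Panov~\cite{KP1}. Theorem~\ref{main3} removes both of the extra hypotheses used to realize it in~\cite{KP2}. In both applications, standard smooth structures give diffeomorphisms.

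The proof of Theorem~\ref{main} rests on the fact that the summands in the stable splitting of $Z$ lie in the range of the Freudenthal Suspension Theorem. Maps produced by Spanier--Whitehead duality can therefore be desuspended. Section~\ref{sec:onevertex} uses this to pass from one vertex deletion to the whole punctured manifold. Section~\ref{sec:topcell} uses it to simplify the attaching map of the top cell. There we combine an idea from~\cite{MT}, that retractions onto full subcomplexes rule out Whitehead products involving too few vertices, with an integral version of Stasheff's rational argument in~\cite{S}. Sections~\ref{sec:framing} and~\ref{sec:proof} adjust the resulting homotopy equivalence until its normal invariant vanishes. Unlike the arguments in~\cite{GLdM,KP2}, ours never has to represent homology classes by embedded spheres. The applications are proved in Section~\ref{sec:apps}.

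\section{Moment-angle complexes and their full subcomplexes}
\label{sec:prelim}

This section sets up notation and the basic tools. Throughout, $K$, $k$, $Z$ and $N$ are as in Theorem~\ref{main}. Maps are often identified with their homotopy classes, and $\{A,B\}$ is the group of stable homotopy classes of maps. We use repeatedly that a simply-connected space of finite type is homotopy equivalent to a wedge of spheres if and only if its homology is free and its Hurewicz map is onto. This property passes to retracts.

Choose a basepoint in $S^{k-1}$ and let $e_{i}\colon Z\to Z$ replace the $i^{th}$ coordinate by the basepoint. The $e_{i}$ are commuting idempotents. For $I\subseteq[m]$ write $I^{c}=[m]-I$, and regard $Z_{I}=\gmac{K_{I}}$ as the image of the retraction $\prod_{i\notin I}e_{i}$. For $I\neq\emptyset$ put
\[\oZ_{I}=\bigcup_{J\subsetneq I}Z_{J},\qquad a(I)=(k-1)|I|,\qquad Y_{I}=\Sigma^{a(I)}|K_{I}|,\]
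and write $\oZ=\oZ_{[m]}$. For $k=2$ the next lemma is part of Iriye and Kishimoto's description of the fat wedge filtration~\cite{IK}.

\begin{lemma}
\label{cone}
The space $Z_{I}$ is the mapping cone of a map $\varphi_{I}\colon Y_{I}\to\oZ_{I}$.
\end{lemma}

\begin{proof}
The space $P_{I}=([0,1],\{1\})^{K_{I}}$ is a cone with apex $(1,\ldots,1)$. Its base consists of the points with a zero coordinate and is homeomorphic to $|K_{I}|$. Regard $D^{k}$ as the quotient of $D^{k-1}\times[0,1]$ in which $\partial D^{k-1}\times[0,1]\cup D^{k-1}\times 0$ is collapsed to the basepoint, so that $S^{k-1}$ is the image of $D^{k-1}\times 1$. This gives a map $(D^{k-1})^{I}\times P_{I}\to Z_{I}$ whose domain is the cone on $S^{a(I)-1}\ast|K_{I}|\simeq Y_{I}$. The base of this cone is the preimage of $\oZ_{I}$, and the rest maps bijectively to $Z_{I}-\oZ_{I}$.
\end{proof}

Let $q_{I}$ be the composite $Z\to Z_{I}\to Z_{I}/\oZ_{I}\simeq\Sigma Y_{I}$. Then $q_{I}\circ e_{i}$ is constant if $i\in I$ and equals $q_{I}$ if $i\notin I$.

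Suppose that the $e_{i}$ act as commuting idempotents on an abelian group. Say that an element has \emph{support} $I$ if it is annihilated by $e_{i}$ for $i\in I$ and fixed by $e_{i}$ for $i\notin I$. The group is the direct sum over $I$ of its subgroups of support $I$, with projections
\begin{equation}
\label{proj}
\prod_{i\in I}(1-e_{i})\prod_{i\notin I}e_{i}.
\end{equation}
Give $D^{k}$ one cell in each of the dimensions $0$, $k-1$ and $k$. Then $Z_{I}$ and $\oZ_{I}$ are simply-connected subcomplexes of $(D^{k})^{m}$, since any $1$-cell in them bounds a $2$-cell. The cellular chains of support $I$ are spanned by the cells in $Z_{I}-\oZ_{I}$, and $q_{I}$ induces the projection onto them. So the $q_{I}$ give an isomorphism
\begin{equation}
\label{split}
\rH_{\ast}(Z)\cong\bigoplus_{I\neq\emptyset}\rH_{\ast}(\Sigma Y_{I}),
\end{equation}
under which $\rH_{\ast}(Z_{J})$ and $\rH_{\ast}(\oZ_{J})$ are the sums over $I\subseteq J$ and $I\subsetneq J$ respectively. Consequently the $q_{I}$ give a stable equivalence $Z\simeq\bigvee_{I\neq\emptyset}\Sigma Y_{I}$. This is the splitting of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}.

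As $Y_{[m]}\simeq S^{N-1}$, we have $Z\simeq\oZ\cup e^{N}$. The fundamental class has support $[m]$, and there is a stable map $S^{N}\to Z$ of degree one. The inclusion of $\oZ$ into the complement of a point of $Z-\oZ$ is a homology isomorphism, and hence a homotopy equivalence.

\begin{lemma}
\label{range}
Let $I\notin K$.
\begin{itemize}
\item[(a)] If $T$ is $(a(I)-1)$-connected then $[Y_{I},T]\to\{Y_{I},T\}$ is a bijection. If $T$ is $a(I)$-connected then $[\Sigma Y_{I},T]\to\{\Sigma Y_{I},T\}$ is a bijection.
\item[(b)] If $T$ is $(a([m])-1)$-connected then $\pi_{N-2}(T)\to\pi_{N-1}(\Sigma T)\to\{S^{N-2},T\}$ are bijections.
\item[(c)] If $Y_{I}$ is stably equivalent to a wedge of spheres then it is homotopy equivalent to that wedge.
\end{itemize}
\end{lemma}

\begin{proof}
As $I\notin K$ we have $|I|\geq 2$ and $\dim K_{I}\leq|I|-2\leq a(I)-2$. So $Y_{I}$ is an $(a(I)-1)$-connected double suspension of dimension at most $2a(I)-2$. Taking $I=[m]$ gives $N-1\leq 2a([m])-2$. The Freudenthal Suspension Theorem says that $[A,T]\to\{A,T\}$ is a bijection when $T$ is $c$-connected and $\dim A\leq 2c$. This proves (a) and (b). In (c) the spheres have dimensions between $a(I)$ and $2a(I)-2$. The stable equivalence from the wedge to $Y_{I}$ is therefore induced by a map, and Whitehead's Theorem applies.
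\end{proof}

A map or stable map $\delta\colon S^{n}\to A\wedge B$, where $A$ and $B$ are finite complexes, is a \emph{duality} if $\lambda\mapsto(1\wedge\lambda)\circ\delta$ is a bijection $\{B,T\}\to\{S^{n},A\wedge T\}$ for every $T$. By Spanier--Whitehead duality this holds if and only if evaluation on $\delta_{\ast}[S^{n}]$ is a perfect pairing between $\rH^{\ast}(A)$ and $\rH^{n-\ast}(B)$ over every field. The next lemma is a form of the familiar multigraded Poincar\'{e} duality~\cite[Section 4.6]{BP}. Let $\Delta\colon Z\to Z\wedge Z$ be the reduced diagonal.

\begin{lemma}
\label{duality}
If $c\colon S^{N}\to Z$ is a stable map of degree one and $\emptyset\neq I\neq[m]$, then $(q_{I}\wedge q_{I^{c}})\circ\Delta\circ c$ is a duality.
\end{lemma}

\begin{proof}
By Poincar\'{e} duality and~(\ref{split}), it suffices to show that $(q_{I}\wedge q_{J})\circ\Delta$ annihilates $[Z]$ when $J\neq I^{c}$. If some $i$ lies outside $I\cup J$ then this map factors through $e_{i}$, which annihilates $[Z]$. Otherwise there is an $i\in I\cap J$. Since $k\geq 2$, the pair $(D^{k},S^{k-1})$ is a suspension. It therefore has two self-maps, each homotopic to the identity, such that every point is sent to the basepoint by at least one of them. Applying them to the $i^{th}$ coordinates of the two copies of $Z$ deforms $(q_{I}\wedge q_{J})\circ\Delta$ to the constant map.
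\end{proof}

Let $\cI$ be the set of those $I$ with $\emptyset\neq I\neq[m]$ for which $Y_{I}$ is not contractible. Its members are non-faces, and by Lemma~\ref{duality} it is closed under complements. It contains every minimal non-face, so it is nonempty. As $\Sigma Y_{I}$ is $2$-connected for $I\in\cI$, it follows that $N\geq 6$. Put
\[V=\bigvee_{I\in\cI}\Sigma Y_{I}\]
and let $\iota_{I}\colon\Sigma Y_{I}\to V$ be the inclusion. Let $V_{i}$ be the subwedge indexed by the sets not containing $i$, and let $\varepsilon_{i}\colon V\to V_{i}\subseteq V$ collapse the other summands.

A \emph{bracket} of length $r\geq 1$ is an iterated Whitehead product of maps $\iota_{I_{1}},\ldots,\iota_{I_{r}}$, with any arrangement of parentheses. It is a map
\[w\colon\Sigma Y_{w}\to V,\qquad Y_{w}=Y_{I_{1}}\wedge\cdots\wedge Y_{I_{r}}.\]
Its \emph{support} is $I_{1}\cup\cdots\cup I_{r}$. Thus $\varepsilon_{i}\circ w$ is trivial if $i$ is in the support, and equals $w$ otherwise. If the support contains $J$ then $Y_{w}$ is $(a(J)-1)$-connected. By the Hilton--Milnor Theorem, if $A$ is a finite complex then every element of $[\Sigma A,V]$ is a finite sum of maps $w\circ\kappa$ with $w$ a bracket and $\kappa\in[\Sigma A,\Sigma Y_{w}]$. The same is true for subwedges of $V$.

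A \emph{section} for $I$ is a right homotopy inverse $s_{I}\colon\Sigma Y_{I}\to Z$ of $q_{I}$. Applying~(\ref{proj}) to a section in the abelian group $[\Sigma Y_{I},Z]$ gives another section. So sections will always be taken to have support $I$. In particular, they factor through $Z_{I}$. The second part of the next lemma is our form of the retraction argument in~\cite[Section 5]{MT}.

\begin{lemma}
\label{support}
Let $I\notin K$ and suppose that every $J\in\cI$ with $J\subsetneq I$ has a section. Then the wedge sum of the sections is a homotopy equivalence
\[s\colon\bigvee_{J\in\cI,\,J\subsetneq I}\Sigma Y_{J}\longrightarrow\oZ_{I}\]
with $e_{i}\circ s\simeq s\circ\varepsilon_{i}$. Further, $s^{-1}\circ\varphi_{I}$ is a sum of maps $w\circ\kappa$ in which each $w$ has support $I$ and length at least $2$.
\end{lemma}

\begin{proof}
The map $s_{J}$ has support $J$, also when regarded as a map into the retract $Z_{J}$. This gives $e_{i}\circ s\simeq s\circ\varepsilon_{i}$, and shows that $s_{J}$ induces an isomorphism onto the homology of support $J$. By~(\ref{split}), $s$ is a homotopy equivalence. For the same reason, if $i\in I$ then $s$ restricts to a homotopy equivalence from the image of $\varepsilon_{i}$ to $Z_{I-\{i\}}$.

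Let $\varphi=s^{-1}\circ\varphi_{I}$. The map $e_{i}\colon\oZ_{I}\to Z_{I-\{i\}}$ extends over $Z_{I}$, so it annihilates $\varphi_{I}$. Hence $\varepsilon_{i}\circ\varphi=0$ for all $i\in I$, and $\varphi=\prod_{i\in I}(1-\varepsilon_{i})\varphi$. Write $\varphi$ as a sum of maps $w\circ\kappa$. The operator $\prod_{i\in I}(1-\varepsilon_{i})$ fixes those for which $w$ has support $I$ and annihilates the others. No bracket of length one in this wedge has support $I$.
\end{proof}

\section{From one vertex to all vertices}
\label{sec:onevertex}

The aim of this section is the following.

\begin{proposition}
\label{onevertex}
If $Z_{[m-1]}$ is a co-$H$-space then every $I\in\cI$ has a section.
\end{proposition}

Write $W=Z_{[m-1]}$ and assume that it is a co-$H$-space. As in~\cite{IK}, adding the maps $q_{J}$ gives a map $u\colon W\to V_{m}$ whose projection to each $\Sigma Y_{J}$ is $q_{J}$. It is a homotopy equivalence by~(\ref{split}), and its inverse supplies sections for the sets not containing $m$.

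Now fix $I\in\cI$ with $m\in I$. Let $r\colon Z\to W$ be the retraction $e_{m}$, let $\pi\colon X\to Z$ be its homotopy fibre, and put
\[g=q_{I}\circ\pi\colon X\longrightarrow\Sigma Y_{I}.\]
We first find a stable right inverse for $g$ and then desuspend it.

\begin{lemma}
\label{stablesection}
There is a stable map $\sigma\colon\Sigma Y_{I}\to X$ with $g\circ\sigma=1$.
\end{lemma}

\begin{proof}
Write the suspension $V_{m}$ as a union of two closed cones $C_{-}\cup C_{+}$, and let $Z_{\pm}=(u\circ r)^{-1}(C_{\pm})$. The restriction of $r$ to $Z_{+}$ is null homotopic, so there is a map $b\colon Z_{+}\to X$ such that $\pi\circ b$ is the inclusion. Let $\nu$ be a self-map of $V_{m}$ that is homotopic to the identity and sends $C_{-}$ to the basepoint. Define $D\colon Z\to V_{m}\wedge X$ by
\[D(z)=\begin{cases}\nu ur(z)\wedge b(z)&\mbox{if $z\in Z_{+}$}\\ \ast&\mbox{if $z\in Z_{-}$.}\end{cases}\]
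Then $(1\wedge\pi)\circ D=(\nu ur\wedge 1)\circ\Delta$. As $m\notin I^{c}$, we may project $V_{m}$ to $\Sigma Y_{I^{c}}$. This gives a map $D'\colon Z\to\Sigma Y_{I^{c}}\wedge X$ with
\[(1\wedge g)\circ D'\simeq(q_{I^{c}}\wedge q_{I})\circ\Delta.\]
Let $c\colon S^{N}\to Z$ be a stable map of degree one. By Lemma~\ref{duality}, $\delta=(1\wedge g)\circ D'\circ c$ is a duality. So there is a stable map $\sigma\colon\Sigma Y_{I}\to X$ with $(1\wedge\sigma)\circ\delta=D'\circ c$. Then $(1\wedge g\sigma)\circ\delta=\delta$, which forces $g\circ\sigma=1$.
\end{proof}

\begin{lemma}
\label{telescope}
There are an $a(I)$-connected space $T$ and maps $X\xrightarrow{\alpha}T\xrightarrow{\beta}X$ such that $g\circ\beta\circ\alpha\simeq g$.
\end{lemma}

\begin{proof}
Let $L\subseteq W$ be the polyhedral product over the link of $m$, regarded as a collection of subsets of $[m-1]$. Then $Z=W\times S^{k-1}\cup L\times D^{k}$ and $r$ is the first projection. Let $\mathcal{P}W$ be the space of paths in $W$ ending at the basepoint, and let $F$ be the subspace of paths starting in $L$. Then
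\[X=\mathcal{P}W\times S^{k-1}\cup F\times D^{k}.\]
Collapsing the contractible subspace $\mathcal{P}W\times S^{k-1}\cup\ast\times D^{k}$ gives a homotopy equivalence $X\to\Sigma^{k}F$. The maps $e_{i}$ with $i<m$ act on all of these spaces, and they commute with this equivalence and with $\pi$.

Identify $X$ with $\Sigma^{k}F$. As $k\geq 2$, the suspensions of self-maps of $\Sigma^{k-1}F$ form a ring inside $[X,X]$. In this ring, let
\[E=\prod_{i\in I-\{m\}}(1-e_{i}).\]
Then $E\circ E\simeq E$. Also $g\circ E\simeq g$, because $g\circ e_{i}$ is constant for $i\in I-\{m\}$. Let $T$ be the mapping telescope of $E$ and let $\alpha$ be the inclusion of its first stage. Using $E$ on every stage defines $\beta\colon T\to X$ with $\beta\circ\alpha\simeq E$. The space $T$ is simply-connected and $\rH_{\ast}(T)$ is the image of $E_{\ast}$, which is of finite type. It remains to show that $E_{\ast}$ vanishes in degrees at most $a(I)$, with coefficients in any field.

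Call a graded vector space with commuting idempotents $e_{1},\ldots,e_{m-1}$ \emph{good} if each nonzero homogeneous element of support $J$ has degree at least $(k-1)|J|$. Good spaces are closed under subquotients and extensions. They are closed under tensor products as well, since the support of $x\otimes y$ is the union of the supports of $x$ and $y$. The cellular chains of $L$ are good, so $H_{\ast}(L)$ is good. The sections already found give an equivalence $V_{m}\simeq W$ under which $e_{i}$ corresponds to $\varepsilon_{i}$. By the Bott--Samelson Theorem, $H_{\ast}(\Omega W)$ is then the tensor algebra on $\bigoplus_{m\notin J}\rH_{\ast}(Y_{J})$, where $\rH_{\ast}(Y_{J})$ has support $J$. So it is good too. The fibration $\Omega W\to F\to L$ is pulled back from the simply-connected space $W$, so its Serre spectral sequence has $E^{2}=H_{\ast}(L)\otimes H_{\ast}(\Omega W)$. By naturality, $H_{\ast}(F)$ is good.

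The image of $E_{\ast}$ is spanned by $k$-fold suspensions of classes in $\rH_{\ast}(F)$ whose support contains $I-\{m\}$. It therefore lies in degrees at least $k+(k-1)(|I|-1)=a(I)+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onevertex}]
By Lemma~\ref{range}(a), the stable map $\alpha\circ\sigma$ is induced by a map $\sigma'\colon\Sigma Y_{I}\to T$. Stably, $g\circ\beta\circ\sigma'=g\circ\sigma=1$. By Lemma~\ref{range}(a) again, this holds unstably. So $\pi\circ\beta\circ\sigma'$ is a right homotopy inverse of $q_{I}$.
\end{proof}

\section{The attaching map for the top cell}
\label{sec:topcell}

In this section we determine the homotopy type of $Z$ whenever sections exist. The spaces $Y_{I}$ are not assumed to be wedges of spheres. For $f\in\pi_{N-1}(V)$, call a homotopy equivalence $h\colon V\cup_{f}e^{N}\to Z$ \emph{adapted} if, for every $i$, the map $e_{i}\circ h|_{V}$ factors up to homotopy through $\varepsilon_{i}\colon V\to V_{i}$.

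\begin{theorem}
\label{topcell}
Suppose that every $I\in\cI$ has a section. Then $\oZ\simeq V$, and there exist dualities $\delta_{I}\colon S^{N-2}\to Y_{I}\wedge Y_{I^{c}}$ for $I\in\cI$, $m\notin I$. For any choice of these dualities there is an adapted homotopy equivalence $V\cup_{\omega}e^{N}\to Z$, where
\begin{equation}
\label{omega}
\omega=\sum_{I\in\cI,\,m\notin I}[\iota_{I},\iota_{I^{c}}]\circ\Sigma\delta_{I}.
\end{equation}
\end{theorem}

We need the usual rules for generalized Whitehead products; see~\cite{A} and, in adjoint form,~\cite[Chapter 6]{N}. Let $A$, $B$, $C$ be suspensions and let $x$, $y$, $z$ be maps from $\Sigma A$, $\Sigma B$, $\Sigma C$ to $V$. Then $[x,y]$ is additive in each variable and natural in $V$, and
\[[x\circ\Sigma\alpha,y\circ\Sigma\beta]=[x,y]\circ\Sigma(\alpha\wedge\beta),\qquad [x,y]=-[y,x]\circ\Sigma\tau,\]
where $\tau$ interchanges the smash factors. The Jacobi identity writes $[[x,y],z]$ as a signed sum of $[x,[y,z]]$ and $[y,[x,z]]$, each precomposed with the suspension of a permutation of smash factors. Finally, precomposition with a suspension is additive.

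A \emph{term} is a map $w\circ\Sigma\kappa\colon\Sigma A\to V$, where $w$ is a bracket, $A$ is a suspension and $\kappa\colon A\to Y_{w}$. We assign it the support of $w$, and call this \emph{full} if it is $[m]$. If $w$ has entries $\iota_{I_{1}},\ldots,\iota_{I_{r}}$ then the \emph{height} of $w$, and of the term, is $\sum_{j=1}^{r}(|I_{j}|+1)$. The negative of a term is a term with the same bracket. The Whitehead product of two terms is a term whose support is the union of their supports and whose height is the sum of their heights.

\begin{proof}[Proof of Theorem~\ref{topcell}]
Say that $f\in\pi_{N-1}(V)$ \emph{presents} $Z$ if there is an adapted homotopy equivalence $V\cup_{f}e^{N}\to Z$. Say that a self-equivalence $\theta$ of $V$ is \emph{admissible} if for every $i$ there is a self-equivalence $\theta_{i}$ of $V_{i}$ with $\varepsilon_{i}\circ\theta\simeq\theta_{i}\circ\varepsilon_{i}$. In that case $\varepsilon_{i}\circ\theta^{-1}\simeq\theta_{i}^{-1}\circ\varepsilon_{i}$. So if $f$ presents $Z$ then so does $\theta\circ f$.
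\smallskip

\noindent\textit{Step 1: the leading part}.
By Lemma~\ref{support} with $I=[m]$, we have $\oZ\simeq V$, and $Z$ is presented by a sum $f$ of maps $w\circ\kappa$ with $w$ of full support and length at least $2$. By Lemma~\ref{range}(b) each $\kappa$ is a suspension, so $f$ is a sum of terms. Each has height at least $m+2$, with equality only if $w=[\iota_{I},\iota_{I^{c}}]$ for some $I$. Thus
\[f=\omega+R,\]
where $\omega$ has the form~(\ref{omega}) for some maps $\delta_{I}$, and $R$ is a sum of terms of full support and height at least $m+3$.

These maps $\delta_{I}$ are dualities. Indeed, the mapping cone of a bracket $[w_{1},w_{2}]$ receives a map from $\Sigma Y_{w_{1}}\times\Sigma Y_{w_{2}}$ extending $w_{1}$ and $w_{2}$. So, over a field, a term $[w_{1},w_{2}]\circ\Sigma\kappa$ of $f$ contributes to $\langle x\cup y,[Z]\rangle$ the value of $\pm w_{1}^{\ast}x\otimes w_{2}^{\ast}y\pm w_{1}^{\ast}y\otimes w_{2}^{\ast}x$ on the double suspension of $\kappa_{\ast}[S^{N-2}]$. This is zero unless $w_{1}$ and $w_{2}$ both have length one. Hence the cup product pairing between $\rH^{\ast}(\Sigma Y_{I})$ and $\rH^{\ast}(\Sigma Y_{I^{c}})$ is, up to signs, evaluation on $(\delta_{I})_{\ast}[S^{N-2}]$. It is perfect by Lemma~\ref{duality}.

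For $m\notin I$ define $\delta_{I^{c}}=-\tau\circ\delta_{I}$. This is also a duality, and for all $x\in[\Sigma Y_{I},V]$ and $y\in[\Sigma Y_{I^{c}},V]$,
\begin{equation}
\label{symmetry}
[x,y]\circ\Sigma\delta_{I}=[y,x]\circ\Sigma\delta_{I^{c}}.
\end{equation}

\noindent\textit{Step 2: raising the height of the remainder}.
Suppose that $\omega+R$ presents $Z$, where $R$ is a sum of terms of full support and height at least $m+2+t$ for some $t\geq 1$. We show that the same is true with $2t$ in place of $t$.

By the Jacobi identity we may assume that each term of $R$ has the form $[\iota_{I},v]\circ\Sigma\kappa$ for a bracket $v$. The support of $v$ contains $I^{c}$, and its height is at least $|I^{c}|+1+t$. As $\delta_{I}$ is a duality, there is a stable map $\lambda\colon Y_{I^{c}}\to Y_{v}$ with $(1\wedge\lambda)\circ\delta_{I}=\kappa$. The space $Y_{v}$ is $(a(I^{c})-1)$-connected. So $\lambda$ is induced by a map, by Lemma~\ref{range}(a), and the equation holds unstably, by Lemma~\ref{range}(b). Therefore
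\[[\iota_{I},v]\circ\Sigma\kappa=[\iota_{I},v\circ\Sigma\lambda]\circ\Sigma\delta_{I}.\]
Collecting terms gives
\begin{equation}
\label{remainder}
R=\sum_{I\in\cI}[\iota_{I},x_{I^{c}}]\circ\Sigma\delta_{I},
\end{equation}
where each $x_{J}\in[\Sigma Y_{J},V]$ is a sum of terms whose support contains $J$ and whose height is at least $|J|+1+t$.

Define $\theta\colon V\to V$ by $\theta\circ\iota_{J}=\iota_{J}-x_{J}$. Brackets of length at least $2$ vanish in homology, and a bracket of length one appearing in $x_{J}$ is $\iota_{J'}$ with $J'\supsetneq J$. So $\theta_{\ast}$ is unitriangular and $\theta$ is a homotopy equivalence. The same applies to $\theta_{i}=\varepsilon_{i}\circ\theta|_{V_{i}}$. If $i\in J$ then $\varepsilon_{i}\circ\theta\circ\iota_{J}=0$, so $\varepsilon_{i}\circ\theta\simeq\theta_{i}\circ\varepsilon_{i}$. Thus $\theta$ is admissible.

Expanding and using~(\ref{symmetry}) and~(\ref{remainder}),
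\begin{align*}
\theta\circ\omega&=\sum_{I\in\cI,\,m\notin I}[\iota_{I}-x_{I},\iota_{I^{c}}-x_{I^{c}}]\circ\Sigma\delta_{I}\\
&=\omega-R+\sum_{I\in\cI,\,m\notin I}[x_{I},x_{I^{c}}]\circ\Sigma\delta_{I}.
\end{align*}
The last sum consists of terms of full support and height at least $m+2+2t$. So does $\theta\circ R-R$, since its terms come from those of $R$ by replacing at least one entry $\iota_{J}$ by a term of $-x_{J}$. Hence $\theta\circ(\omega+R)=\omega+R'$, where $R'$ is a sum of terms of full support and height at least $m+2+2t$.
\smallskip

\noindent\textit{Step 3: conclusion}.
If $w$ has height at least $2N$ then $Y_{w}$ is $(N-1)$-connected, so every map $S^{N-2}\to Y_{w}$ is null homotopic. Finitely many applications of Step 2 therefore show that $\omega$ presents $Z$.

Let $\delta'_{I}$, for $m\notin I$, be any other dualities. There are stable self-equivalences $\lambda_{I}$ of $Y_{I^{c}}$ with $(1\wedge\lambda_{I})\circ\delta_{I}=\delta'_{I}$. By Lemma~\ref{range} they are induced by homotopy equivalences satisfying the same equations. The self-map of $V$ that is the identity on $\Sigma Y_{I}$ and $\Sigma\lambda_{I}$ on $\Sigma Y_{I^{c}}$ is admissible, and it takes $\omega$ to the class defined by the $\delta'_{I}$.
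\end{proof}

\section{Bounding manifolds and framings}
\label{sec:framing}

This section supplies the geometric input for the proof of Theorem~\ref{main}. First we specify the smooth structures that are covered.

Suppose that the cone $P=([0,1],\{1\})^{K}$ has the structure of a smooth manifold with corners whose facets are the sets $\{x_{i}=0\}$. Choose smooth functions $\psi_{i}\colon P\to[0,\infty)$ that vanish exactly on these facets, such that the functions vanishing at any given point have independent differentials there. Extend the $\psi_{i}$ to a manifold $P'$ without boundary in which $P$ is defined by the inequalities $\psi_{i}\geq 0$. Then
\begin{equation}
\label{model}
\{(x,z)\in P'\times(\mathbb{R}^{k})^{m}\mid |z_{i}|^{2}=\psi_{i}(x)\mbox{ for all $i$}\}
\end{equation}
is a regular level set. It is homeomorphic to $Z$ by the map whose $i^{th}$ coordinate is $x_{i}z_{i}/|z_{i}|$, read as $0$ when $z_{i}=0$. A smooth structure on $Z$ is \emph{standard} if it is diffeomorphic to one of this form.

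Taking $P$ to be a simple polytope and the $\psi_{i}$ to be affine gives the usual intersection of quadrics. Also, any smooth structure on $\zk$ for which the torus acts smoothly is standard. To see this, note that the isotropy groups are the coordinate subtori indexed by the faces $\sigma$ of $K$. Each acts effectively on the normal space to its fixed set, which has dimension $2|\sigma|$. So the action is locally standard, and the orbit space $P$ becomes a manifold with corners as above. By~\cite{KK}, a locally standard action is determined up to equivariant diffeomorphism by its orbit space, the isotropy groups of the facets, and a degree two cohomology class of the orbit space. As $P$ is contractible, $\zk$ is diffeomorphic to~(\ref{model}).

From now on, $Z$ is regarded either as a topological manifold or as a smooth manifold with a standard structure. Manifolds and framings are taken in the corresponding category. A stable framing of a closed $N$-manifold $M$ determines a Pontryagin--Thom class $c_{M}\in\pi_{N}^{s}(M_{+})$, whose Hurewicz image is a fundamental class. If the framing extends over a compact manifold $Q$ with $\partial Q=M$, then $c_{M}$ maps to zero in $\pi_{N}^{s}(Q_{+})$.

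Choi and Jang~\cite{CJ} proved that $Z$ has a stable framing. We need one that extends over $m$ different bounding manifolds at once. For polytopes, these are the halved manifolds used in~\cite{GLdM}.

\begin{lemma}
\label{framing}
There are compact manifolds $Q_{1},\ldots,Q_{m}$ with boundary $Z$ such that $e_{i}\colon Z\to Z_{[m]-\{i\}}$ extends to a homotopy equivalence $Q_{i}\to Z_{[m]-\{i\}}$. Further, $Z$ has a stable framing that extends over every $Q_{i}$. Consequently $e_{i}c_{Z}=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $Q_{i}$ be obtained from $Z$ by replacing the $i^{th}$ pair in the polyhedral product by
\[(D^{k}\times[0,1],\ S^{k-1}\times[0,1]\cup D^{k}\times 1).\]
Write $t_{i}$ for the new coordinate, so that $Z=\{t_{i}=0\}$. Increasing $t_{i}$ deforms $Q_{i}$ onto $\{t_{i}=1\}=Z_{[m]-\{i\}}\times D^{k}$. So forgetting the $i^{th}$ factor is a homotopy equivalence that extends $e_{i}$.

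Consider the topological case. By~\cite[Section 2]{C}, any polyhedral product over $K$ of pairs $(D^{k_{i}},S^{k_{i}-1})$ with all $k_{i}\geq 2$ is a closed topological manifold. Write $D^{k+1}=D^{k}\times[-1,1]$ and let $U\subseteq(D^{k+1},S^{k})^{K}$ be the open set where all $t_{j}>-1$. It deforms onto $\{t_{1}=\cdots=t_{m}=1\}=(D^{k})^{m}$, so it is a contractible manifold. Let $Q'_{i}\subseteq U$ be the set where $t_{j}=0$ for all $j\neq i$. This too is an open subset of a polyhedral product of discs and spheres, and hence a manifold. Up to the order of the coordinates, there are inclusions of open subsets
\[Z\times(-1,1)^{m}\subseteq Q'_{i}\times(-1,1)^{m-1}\subseteq U.\]
In particular $Z\times(-1,1)$ is open in $Q'_{i}$, so $Q_{i}=\{t_{i}\geq 0\}\subseteq Q'_{i}$ is a manifold with boundary $Z$. A trivialization of the tangent microbundle of $U$ restricts to compatible stable framings of $Z$ and all the $Q_{i}$.

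In the smooth case, realize $Q_{i}$ in $P'\times(\mathbb{R}^{k})^{m}\times[0,\infty)$ by replacing the $i^{th}$ equation of~(\ref{model}) by $|z_{i}|^{2}+t^{2}=\psi_{i}(x)$. This has the effect of replacing the $i^{th}$ pair by a half-disc and its hemisphere, which is homeomorphic rel $D^{k}$ to the pair above. The result is a regular level set with boundary $Z$. The tangent bundle of $P'$ is trivial over the contractible space $P$. One trivialization of it, together with the defining equations, gives compatible stable framings of $Z$ and all the $Q_{i}$.
\end{proof}

We also use two standard facts from surgery theory. See~\cite{Br} and~\cite[Theorem 3.3 and Chapter 10]{W}, and~\cite{KS} for the topological category. Let $\mathrm{CAT}$ be $\mathrm{TOP}$ or $\mathrm{O}$ as appropriate.

\begin{theorem}
\label{surgery}
\emph{(a)} If $h\colon M\to M'$ is a homotopy equivalence of closed stably framed manifolds with $h_{\ast}c_{M}=c_{M'}$, then its normal invariant in $[M',G/\mathrm{CAT}]$ is trivial.

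\emph{(b)} Let $H\colon(B,\partial B)\to(Q,\partial Q)$ be a homotopy equivalence of compact manifold pairs of dimension at least $6$, where $Q$ and $\partial Q$ are nonempty and simply-connected. If the normal invariant of $H$ in $[Q,G/\mathrm{CAT}]$ is trivial, then $H$ is homotopic as a map of pairs to a homeomorphism, respectively a diffeomorphism.\qed
\end{theorem}

\section{The proof of Theorem~\ref{main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b) and (d) implies (e). If (b) holds then $\rH_{j}(Z)$ is free and consists of spherical classes for $j<N$. As $Z\simeq\oZ\cup e^{N}$, the same is true of all the homology of $\oZ$, which gives (c). Each $Z_{[m]-\{i\}}$ is a retract of $\oZ$, so (c) implies (d).

Now assume (e), with the vertices labelled so that $Z_{[m-1]}\simeq\bigvee_{j}S^{p_{j}}$. Put $M=\#_{j}(S^{p_{j}}\times S^{N-p_{j}})$.
\smallskip

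\noindent\textit{Step 1: an adapted homotopy equivalence}.
By Proposition~\ref{onevertex}, Theorem~\ref{topcell} applies. If $I\in\cI$ and $m\notin I$ then $\Sigma Y_{I}$ is a retract of $Z_{[m-1]}$, so it is a wedge of spheres. By Lemmas~\ref{duality} and~\ref{range}(c) we may therefore write
\[Y_{I}\simeq\bigvee_{j\in A_{I}}S^{p_{j}-1},\qquad Y_{I^{c}}\simeq\bigvee_{j\in A_{I}}S^{N-p_{j}-1},\]
where the sets $A_{I}$ partition the indices $j$. Choose $\delta_{I}$ to be the sum over $j\in A_{I}$ of the inclusions of $S^{p_{j}-1}\wedge S^{N-p_{j}-1}$. For suitable orientations of the spheres, $\omega$ is then the attaching map for the top cell of $M$. So there is an adapted homotopy equivalence
\[h_{0}\colon M\simeq V\cup_{\omega}e^{N}\longrightarrow Z.\]
Write $e_{i}\circ h_{0}|_{V}\simeq g_{i}\circ\varepsilon_{i}$ with $g_{i}\colon V_{i}\to Z_{[m]-\{i\}}$. The left side is onto in homology, and hence so is $g_{i}$. By~(\ref{split}) the source and target of $g_{i}$ have isomorphic finitely generated homology, so $g_{i}$ is a homotopy equivalence.

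Label each sphere of $V$ by the set $I$ indexing the summand $\Sigma Y_{I}$ that contains it. The two factors of each product in $M$ have complementary labels. Given $i$, fill in with a disc the factor whose label contains $i$, and let $B_{i}$ be the boundary connected sum of the resulting manifolds. Then $\partial B_{i}=M$ and $B_{i}\simeq V_{i}$. The inclusion of the boundary gives a map $\rho_{i}\colon M\to V_{i}$ extending $\varepsilon_{i}$. Stably frame each sphere as the boundary of its disc, and give $M$ the connected sum of the product framings. This framing extends over every $B_{i}$, so
\begin{equation}
\label{rho}
(\rho_{i})_{\ast}c_{M}=0\qquad\mbox{for all $i\in[m]$.}
\end{equation}
Frame $Z$ as in Lemma~\ref{framing}, reversing the framing if necessary so that $h_{0}$ has degree one.
\smallskip

\noindent\textit{Step 2: matching the framings}.
For a map $h\colon M\to T$ and $\gamma\in\pi_{N}(T)$, let $h+\gamma$ be the composite of the pinch map $M\to M\vee S^{N}$ with the wedge sum of $h$ and $\gamma$. Two maps that are homotopic on $V$ differ, up to homotopy, by such a $\gamma$. As $c_{M}$ has degree one, $(h+\gamma)_{\ast}c_{M}=h_{\ast}c_{M}+\gamma$ in $\pi^{s}_{N}(T_{+})$.

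We define homotopy equivalences $h_{1},\ldots,h_{m}$ that agree with $h_{0}$ on $V$. Given $h_{i-1}$, the maps $e_{i}\circ h_{i-1}$ and $g_{i}\circ\rho_{i}$ from $M$ to $Z_{[m]-\{i\}}$ are homotopic on $V$. Choose $\gamma_{i}\in\pi_{N}(Z_{[m]-\{i\}})$ with $e_{i}\circ h_{i-1}+\gamma_{i}\simeq g_{i}\circ\rho_{i}$. Regard $\gamma_{i}$ as an element of $\pi_{N}(Z)$ and put $h_{i}=h_{i-1}+\gamma_{i}$. Since $H_{N}(Z_{[m]-\{i\}})=0$, the maps $h_{i}$ and $h_{i-1}$ agree in homology, so $h_{i}$ is a homotopy equivalence. Since $e_{i}$ fixes $\gamma_{i}$,
\begin{equation}
\label{extend}
e_{i}\circ h_{i}\simeq g_{i}\circ\rho_{i}.
\end{equation}
By~(\ref{rho}) and~(\ref{extend}), $e_{i}$ annihilates $(h_{i})_{\ast}c_{M}$. As $1-e_{i}$ annihilates $\gamma_{i}$, we obtain
\[(h_{i})_{\ast}c_{M}=(1-e_{i})(h_{i})_{\ast}c_{M}=(1-e_{i})(h_{i-1})_{\ast}c_{M}.\]
So $h=h_{m}$ satisfies $h_{\ast}c_{M}=\prod_{i=1}^{m}(1-e_{i})(h_{0})_{\ast}c_{M}$, and this class has support $[m]$. By Lemma~\ref{framing}, $c_{Z}$ has support $[m]$ as well. The stable splitting shows that an element of $\pi^{s}_{N}(Z_{+})$ of support $[m]$ is determined by its image under $q_{[m]}\colon Z\to S^{N}$, that is, by its degree. Hence $h_{\ast}c_{M}=c_{Z}$. By Theorem~\ref{surgery}(a), $h$ has trivial normal invariant.
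\smallskip

\noindent\textit{Step 3: surgery}.
By~(\ref{extend}) for $i=m$, the homotopy equivalence
\[B_{m}\simeq V_{m}\xrightarrow{\ g_{m}\ }Z_{[m-1]}\simeq Q_{m}\]
restricts on $M$ to a map homotopic to $h$ followed by the inclusion of $Z$. So $h$ extends to a homotopy equivalence of pairs $H\colon(B_{m},M)\to(Q_{m},Z)$. The normal invariant of $H$ restricts on $Z$ to that of $h$. The restriction $[Q_{m},G/\mathrm{CAT}]\to[Z,G/\mathrm{CAT}]$ is injective, because the composite $Z_{[m-1]}\subseteq Z\subseteq Q_{m}$ is a homotopy equivalence. Hence $H$ has trivial normal invariant. Both $Q_{m}$ and $Z$ are simply-connected and $\dim Q_{m}=N+1\geq 7$. By Theorem~\ref{surgery}(b), $B_{m}$ is homeomorphic to $Q_{m}$, and diffeomorphic to it in the smooth case. Restricting to the boundary proves (a) and the final assertion of the theorem.
\end{proof}

\section{Neighbourly spheres and three dimensional spheres}
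\label{sec:apps}

This section proves Theorems~\ref{mainnbr} and~\ref{main3}. For $\emptyset\neq I\neq[m]$, the space $|K|-|K_{I^{c}}|$ deformation retracts onto $|K_{I}|$. So Alexander duality gives isomorphisms
\begin{equation}
\label{alexander}
\rH_{j}(K_{I})\cong\rH^{d-1-j}(K_{I^{c}}),
\end{equation}
natural for inclusions of vertex sets. The following lemma is a version of Iriye and Kishimoto's neighbourliness criterion~\cite{IK}. That criterion was applied to odd dimensional neighbourly spheres by Stanton and Theriault~\cite{ST}.

\begin{lemma}
\label{nbrsection}
Let $I\in\cI$. Suppose that $K_{I}$ is $\ell$-neighbourly, and that $\rH^{j}(K_{J})=0$ for all $J\subseteq I$ and $j>2\ell$. Then $I$ has a section.
\end{lemma}

\begin{proof}
The hypotheses pass to subsets of $I$, so by induction Lemma~\ref{support} applies. It identifies $\varphi_{I}$ with a sum of maps $w\circ\kappa$, where $\kappa\colon Y_{I}\to\Sigma Y_{w}$ and $w$ has support $I$ and length at least $2$. For nonempty $J\subseteq I$ the complex $K_{J}$ is $(\ell-1)$-connected, so $Y_{J}$ is $(a(J)+\ell-1)$-connected. Therefore $\Sigma Y_{w}$ is $(a(I)+2\ell)$-connected. On the other hand, $Y_{I}$ has no cohomology above degree $a(I)+2\ell$, with any coefficients. By obstruction theory each $\kappa$ is null homotopic. Hence so is $\varphi_{I}$, and the quotient map $Z_{I}\to\Sigma Y_{I}$ has a right homotopy inverse.
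\end{proof}

\begin{proposition}
\label{third}
If $K$ is $\ell$-neighbourly and $d\leq 3\ell+1$, then $\oZ\simeq V$ and $Z\simeq V\cup_{\omega}e^{N}$ as in Theorem~\ref{topcell}. Further, $Z$ is homeomorphic to a connected sum of products of two spheres if and only if $|K_{I}|$ is stably a wedge of spheres for every $I\in\cI$.
\end{proposition}

\begin{proof}
Let $\emptyset\neq J\neq[m]$. As $K_{J^{c}}$ is $(\ell-1)$-connected,~(\ref{alexander}) gives
\begin{equation}
\label{vanish}
\rH^{j}(K_{J})=0\qquad\mbox{for $j\geq d-\ell$.}
\end{equation}
Since $d-\ell\leq 2\ell+1$, Lemma~\ref{nbrsection} provides a section for every member of $\cI$, and Theorem~\ref{topcell} applies. By Lemma~\ref{range}(c), the condition on the $|K_{I}|$ is equivalent to $V$ being a wedge of spheres. This is condition (c) of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainnbr}]
If $d=2n+1$ then Proposition~\ref{third} applies with $\ell=n$. For $I\in\cI$, the complex $K_{I}$ is $(n-1)$-connected and, by~(\ref{vanish}), has no cohomology above degree $n$. So its reduced homology is free and concentrated in degree $n$, and $Y_{I}$ is a wedge of spheres. This proves (a).

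If $d=2n$ with $n\geq 2$ then $\ell=n-1$ and $d\leq 3\ell+1$. So Proposition~\ref{third} applies and identifies the punctured manifold. By~(\ref{vanish}), the reduced homology of $K_{I}$ lies in degrees $n-1$ and $n$. A simply-connected space whose reduced homology is free and lies in two adjacent degrees is a wedge of spheres. Thus if $H_{\ast}(Z)$ is torsion-free then each $Y_{I}$ is a wedge of spheres, and $Z$ is a connected sum as claimed. The converse is clear.
\end{proof}

\begin{example}
\label{torsion}
There is a neighbourly triangulation of $S^{4}$ on $12$ vertices for which $H_{\ast}(Z)$ has $2$-torsion. Let $\Lambda$ be the six-vertex triangulation of $\mathbb{R}P^{2}$. Its Bier sphere~\cite[Section 5.6]{Ma} triangulates $S^{4}$ and has vertices $1,\ldots,6,1',\ldots,6'$. Its faces are the sets $A\cup C'$ with $A\in\Lambda$, $[6]-C\notin\Lambda$ and $A\cap C=\emptyset$. It contains $\Lambda$ as a full subcomplex, and its only missing edges are the six pairs $\{i,i'\}$.

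Given $i$, let $j=i+1$ modulo $6$. There is an edge $A$, disjoint from $\{i,j\}$, with $A\cup\{i\}\in\Lambda$ and $A\cup\{j\}\notin\Lambda$. Otherwise the stars of $i$ and $j$ would form a $2$-sphere inside $\mathbb{R}P^{2}$. Let $C=[6]-(A\cup\{i,j\})$. The tetrahedron $A\cup C'$ lies in the two facets obtained by adding $i$ or $i'$, so a bistellar move on it introduces the edge $\{i,i'\}$. The one index missing from these two facets is $j$, so the six moves involve different facets and can all be performed. They remove no edges, and they alter only faces containing a primed vertex. The resulting sphere is neighbourly and has $\mathbb{R}P^{2}$ as a full subcomplex. Now apply~(\ref{split}).
\end{example}

For Theorem~\ref{main3}, call a class in $\rH_{\ast}(K_{I})$ \emph{spherical} if the corresponding class of support $I$ in $H_{\ast}(Z)$ lies in the Hurewicz image. For $k=2$, the next lemma is the invariance of the Hurewicz image under the sweep action, used in~\cite[Section 4]{AB}.

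\begin{lemma}
\label{sweep}
If $\emptyset\neq J\subseteq I$ then $\rH_{\ast}(K_{J})\to\rH_{\ast}(K_{I})$ sends spherical classes to spherical classes.
\end{lemma}

\begin{proof}
We may assume that $I=J\cup\{i\}$ with $i\notin J$. The cellular chains of support $I$ form a shifted copy of the augmented simplicial chain complex of $K_{I}$, and similarly for $J$. Up to sign, the inclusion $K_{J}\subseteq K_{I}$ corresponds to taking the product with the $(k-1)$-cell in the $i^{th}$ coordinate. A pointed map $f\colon S^{p}\to Z_{J}$ induces
\[f\times 1\colon S^{p}\times S^{k-1}\cup\ast\times D^{k}\longrightarrow Z_{I}.\]
The domain is homotopy equivalent to $S^{p}\vee S^{p+k-1}$, so $f_{\ast}[S^{p}]\times[S^{k-1}]$ lies in the Hurewicz image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\Gamma$ be the $1$-skeleton of $K$. Suppose that $\Gamma$ has an induced cycle of length at least $4$, with vertex set $J$. Then $K_{J}$ is this cycle and $J\neq[m]$. The space $Z_{J}$ is a closed manifold that is not a homology sphere, so it has a nontrivial cup product. It is a retract of $\oZ$, so condition (c) of Theorem~\ref{main} fails.

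Conversely, suppose that $\Gamma$ is chordal, and let $\emptyset\neq I\neq[m]$. By~(\ref{alexander}), $\rH^{j}(K_{I})=0$ for $j\geq 3$ and $\rH^{2}(K_{I})$ is free. So $\rH_{\ast}(K_{I})$ is free and lies in degrees $0$, $1$ and $2$. To verify condition (c) it suffices to show that all of its classes are spherical.

If $J$ is a missing edge then $Z_{J}=S^{2k-1}$, so $\rH_{\ast}(K_{J})$ is spherical. If $C\in\cI$ is a clique of $\Gamma$ then $C$ has a section, by Lemma~\ref{nbrsection} with $\ell=1$. Also $\Sigma Y_{C}$ is a wedge of spheres, since its reduced homology is free and lies in two adjacent degrees. So $\rH_{\ast}(K_{C})$ is spherical. By Lemma~\ref{sweep}, it is enough to show that $\rH_{\ast}(K_{I})$ is generated by classes coming from missing edges and cliques contained in $I$.

In degree $0$ the missing edges generate. In degree $1$, chordality implies that every cycle is a sum of cycles of length $3$, and these lie in cliques. In degree $2$, by~(\ref{alexander}), we must show that $\rH^{0}(K_{I^{c}})$ is generated by the restrictions of the groups $\rH^{0}(K_{C^{c}})$ for cliques $C\subseteq I$.

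For a set $A$ of vertices, let $\partial A$ be the set of vertices outside $A$ that have a neighbour in $A$, and let $1_{A}$ be the indicator function of $A$. Take $A$ to be the vertex set of a component of $K_{I^{c}}$, so that $\partial A\subseteq I$. Let $A_{1},\ldots,A_{r}$ be the vertex sets of the components of $\Gamma-(A\cup\partial A)$, and put $C_{j}=\partial A_{j}\subseteq\partial A$. Each $C_{j}$ is a clique. Indeed, two nonadjacent vertices of $C_{j}$ could be joined by a shortest path through $A$ and by a shortest path through $A_{j}$, and these paths would form an induced cycle of length at least $4$. Now $A_{j}$ spans a component of $K_{C_{j}^{c}}$, so $1_{A_{j}}$ defines a class in $\rH^{0}(K_{C_{j}^{c}})$. On $I^{c}$ we have
\[1_{A}=1-\sum_{j=1}^{r}1_{A_{j}}.\]
The classes of the functions $1_{A}$ generate $\rH^{0}(K_{I^{c}})$, so the proof is complete.
\end{proof}

\end{document}
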